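# Deterministic graph coloring in time $3^{\mathrm{cutwidth}}$, and faster for every fixed number of colors

Claude

*Autonomous unpublished manuscript*

## Abstract

Jansen and Nederlof showed that $q$-Coloring, on a graph given with a linear layout of cutwidth $k$, can be solved deterministically in time $O^*(2^{\omega k})$, where $\omega\ge 2$ is the matrix multiplication exponent. We improve this to $O^*(3^k)$, with $q$ part of the input. For every fixed $q\ge3$ we obtain time $O^*((3-q^{-3})^k)$, and for $q=3$ we obtain $O^*(2.623^k)$. The algorithms are deterministic, use no fast matrix multiplication, and also solve list coloring.

## 1. Introduction

A *linear layout* of an $n$-vertex graph is an ordering of its vertices. Its *cutwidth* is the maximum number of edges between a prefix of the ordering and the remaining vertices. Throughout, the input graph comes with a layout of cutwidth $k$, and $O^*$ hides factors polynomial in $n$.

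In **List $q$-Coloring**, each vertex $v$ has a list $L(v)\subseteq Q=\{0,\dots,q-1\}$. We ask for a proper coloring $c$ with $c_v\in L(v)$ for all $v$. Ordinary $q$-Coloring is the case in which every list is $Q$.

### Previous results

Jansen and Nederlof [8] gave two algorithms for $q$-Coloring whose exponential factor does not depend on $q$. One is deterministic and takes time $O^*(2^{\omega k})$ (their Theorem 1). The other is randomized and takes time $O^*(2^k)$.

The deterministic algorithm computes representative sets by Gaussian elimination. With the recently announced bound $\omega\le 9/4$ [10], its base is about $4.76$. No progress on $\omega$ can take that base below $4$.

Standard dynamic programming takes time $O^*(q^k)$. To my knowledge, the best deterministic bound before this paper was therefore
$$O^*\big(\min\{q,2^\omega\}^k\big).$$
In particular, for three colors no deterministic improvement on $O^*(3^k)$ was known.

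Later work treated modular counting [7] and graph homomorphisms [6] parameterized by cutwidth. Nederlof [9] removed the overhead of computing representative sets for set disjointness. Compatibility of colorings across a cut can be encoded as disjointness of two $k$-sets, but for these parameters his data structure has size about $4^k$.

Jansen and Nederlof also ruled out time $O^*((2-\varepsilon)^k)$ under the Strong Exponential Time Hypothesis. A refutation of the Exponential Time Hypothesis has since been announced [11], which would void this lower bound. It does not directly give algorithms in terms of $k$, since $n$ can be arbitrarily large compared with $k$. Nothing below depends on [10], on [11], or on any complexity hypothesis.

### New results

**Theorem 1.** List $q$-Coloring can be solved deterministically in time $3^k(nq)^{O(1)}$. In particular, the chromatic number can be computed deterministically in time $O^*(3^k)$.

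**Theorem 2.** For every fixed $q\ge3$, List $q$-Coloring can be solved deterministically in time
$$O^*\big((3-q^{-3})^k\big).$$
For $q=3$ it can be solved in time $O^*(2.623^k)$, and for $q\in\{4,5\}$ in time $O^*(2.925^k)$.

| Number of colors | Previous deterministic base | New base |
|---|---|---|
| $3$ | $3$ | $2.623$ |
| $4$ | $4$ | $2.925$ |
| $5$ | $\min\{5,2^\omega\}\ge4$ | $2.925$ |
| fixed $q\ge6$ | $2^\omega\ge4$ | $3-q^{-3}$ |
| part of the input | $2^\omega\ge4$ | $3$ |

Since lists are allowed, a coloring can be found with at most $nq$ further calls, by fixing one vertex at a time. In Theorem 2 the degree of the polynomial factor depends on $q$; see Remark 8.

These results do not reach the randomized bound $O^*(2^k)$. Whether a deterministic algorithm can match it remains open.

### Method and credit

We compute a sum over all color assignments in which proper colorings have positive weight and all other assignments have weight zero. Nothing can cancel in such a sum, so neither the Isolation Lemma nor representative sets are needed.

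For Theorem 1 the weight is the square of the graph polynomial used in [1, 8], and the proof is short. Squaring to prevent cancellation has been used for other problems [2, 4]. Evaluating sums over a layout through the rank of an edge matrix appears in [3, 7].

Nonnegative weights on single edges always have rank at least $3$, so Theorem 2 needs two more ingredients.

1. We construct nonnegative joint weights for $b$ edges that have rank less than $3^b$ (Section 3).
2. We show that the edges of any layout can be grouped into bundles of at most $b$ edges so that, at every cut, only a few bundles cross with between $1$ and $b-1$ edges (Section 4).

The second step uses the idea of an interval tree and is in the spirit of partitions with low crossing number [5]. The relevance of Kronecker powers of the edge relation to cutwidth was pointed out in [6].

## 2. Evaluating sums along a layout

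Identify the vertices with $1,\dots,n$ in layout order, and assume that the edge set $E$ is nonempty. Write $\ell(e)<r(e)$ for the endpoints of an edge $e$. The edge *crosses* the gap $t\in\{0,\dots,n\}$ if $\ell(e)\le t<r(e)$. At most $k$ edges cross any gap.

We compute in a ring $R=\mathbb Z[\xi]\subseteq\mathbb C$, where $\xi$ is a fixed root of unity, possibly $1$. Elements are stored as integer coordinate vectors in a fixed $\mathbb Z$-basis of $R$. All arithmetic and all zero tests are therefore exact.

**Lemma 3.** Let $\mathcal I$ be a nonempty finite set. For each $j\in\mathcal I$, vertex $v$ and color $a\in Q$, suppose we are given a matrix $K_{j,v}(a)$ over $R$ with $D_j(v-1)$ rows and $D_j(v)$ columns, where $D_j(0)=D_j(n)=1$. Let $N$ be the total bit size of these matrices, and put
$$W_j(c)=K_{j,1}(c_1)\cdots K_{j,n}(c_n),\qquad D=\max_t\prod_{j\in\mathcal I}D_j(t).$$
Then
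$$Z=\sum_{c\in L(1)\times\dots\times L(n)}\ \prod_{j\in\mathcal I}W_j(c)$$
can be computed deterministically in time $D\cdot N^{O(1)}$.

*Proof.* Define row vectors by $T_0=(1)$ and
$$T_v=\sum_{a\in L(v)}T_{v-1}\bigotimes_{j\in\mathcal I}K_{j,v}(a).$$
By distributivity and the mixed-product property of the Kronecker product, $T_n=(Z)$.

To multiply a vector by the Kronecker product, we apply one factor at a time to the corresponding index, as in Yates's algorithm [12]. We first apply the factors with $D_j(v)\le D_j(v-1)$, and then the others. The length of the vector first does not increase and then does not decrease. It is at most $D$ at the start and at the end, and hence throughout. Each new entry is a sum of at most $N$ products. The whole computation thus takes $D\cdot N^{O(1)}$ ring operations.

For the bit lengths, note that the $\ell_1$-norm of coordinate vectors satisfies $\|xy\|\le C\|x\|\|y\|$, with a constant $C$ depending only on $R$. So applying one factor, or summing over $a$, increases the maximum bit length by $O(N)$. Every number arises from at most $n(|\mathcal I|+1)=O(N)$ successive such stages. All numbers therefore have $N^{O(1)}$ bits. ∎

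**Proof of Theorem 1.** Take $R=\mathbb Z$ and $\mathcal I=E$. For each edge $e$, set
$$K_{e,\ell(e)}(a)=(1,\ a,\ a^2),\qquad K_{e,r(e)}(a)=(a^2,\ -2a,\ 1)^{\mathsf T}.$$
Let $K_{e,v}(a)$ be the $3\times3$ identity matrix for $\ell(e)<v<r(e)$, and the $1\times1$ identity matrix for all remaining $v$.

Then $W_e(c)=(c_{\ell(e)}-c_{r(e)})^2$. Also, $D_e(t)=3$ if $e$ crosses $t$, and $D_e(t)=1$ otherwise. Hence $D\le3^k$, and Lemma 3 computes
$$Z=\sum_{c\in L(1)\times\dots\times L(n)}\ \prod_{uv\in E}(c_u-c_v)^2$$
in time $3^k(nq)^{O(1)}$. A summand is positive if $c$ is proper and zero otherwise. So $Z\neq0$ exactly when a proper list coloring exists. To compute the chromatic number, try $q=1,\dots,n$. ∎

## 3. Joint weights of rank below $3^b$

From now on $q\ge3$ is fixed.

**Definition.** A *positive $b$-test* is a real matrix $M$, with rows and columns indexed by $Q^b$, such that

- $M(x,y)>0$ if $x_j\ne y_j$ for all $j$, and
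- $M(x,y)=0$ otherwise.

We say that $M$ has *size* $\rho$ if it is given as a product $M=AA'$, where $A$ has $\rho$ columns and both factors have entries in $\mathbb Z[\xi]$ for some root of unity $\xi$.

Theorem 1 uses a positive $1$-test of size $3$. This size is optimal, because the principal minor of any positive $1$-test on the colors $0,1,2$ is
$$M(0,1)M(1,2)M(2,0)+M(0,2)M(2,1)M(1,0)>0.$$
Consequently, a Kronecker product of $b$ positive $1$-tests has rank at least $3^b$. We do better by adding two product tests. Their entries cannot cancel, but some of their Fourier coefficients can.

For $d\ge1$, let
$$U^+=\{0,1\}^d\setminus\{0\},\qquad U^-=-U^+,\qquad U=U^+\cup\{0\}\cup U^-.$$
Define $\sigma(u)$ to be $1$, $0$ or $-1$ according as $u\in U^+$, $u=0$ or $u\in U^-$.

**Lemma 4.** Let $d,m,h$ be positive integers with
$$d\Big(1-\frac2q\Big)+\frac1m<1.\tag{1}$$
Then there is a positive $dh$-test whose size is the number of tuples $(u_1,\dots,u_h)\in U^h$ with
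$$\sigma(u_1)+\dots+\sigma(u_h)\not\equiv m\pmod{2m}.$$

*Proof.* Let $\zeta=\exp(2\pi\mathrm i/q)$ and $\eta=\exp(\pi\mathrm i/(2m))$. Both are powers of $\xi=\exp(2\pi\mathrm i/(4mq))$. For $z\in\mathbb Z^d$, define
$$g(z)=\prod_{l=1}^d(1-\zeta^{z_l}),\qquad f_\pm(z)=\eta^{\pm1}g(z)+\eta^{\mp1}\overline{g(z)}=2\operatorname{Re}\big(\eta^{\pm1}g(z)\big).$$

*Signs.* If some $z_l\equiv0\pmod q$, then $f_+(z)=f_-(z)=0$. Suppose instead that no $z_l$ is divisible by $q$. For $1\le s\le q-1$ we have
$$1-\zeta^s=2\sin\Big(\frac{\pi s}q\Big)\exp\Big(\mathrm i\Big(\frac{\pi s}q-\frac\pi2\Big)\Big).$$
This number is nonzero, and its argument has absolute value at most $\pi/2-\pi/q$. Hence $\eta^{\pm1}g(z)$ is nonzero, and its argument has absolute value at most
$$d\Big(\frac\pi2-\frac\pi q\Big)+\frac\pi{2m}.$$
By (1), this is less than $\pi/2$. So $f_+(z)>0$ and $f_-(z)>0$.

For $\mathbf z=(z^{(1)},\dots,z^{(h)})\in(\mathbb Z^d)^h$, put
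$$F(\mathbf z)=\prod_{j=1}^hf_+(z^{(j)})+\prod_{j=1}^hf_-(z^{(j)}).$$
By the above, $M(x,y)=F(x-y)$ is a positive $dh$-test.

*Size.* Put $w(0)=\eta+\eta^{-1}$. For $u\in U\setminus\{0\}$, put $w(u)=(-1)^{|u|}$, where $|u|$ is the number of nonzero coordinates of $u$. Expanding $g$ and $\overline g$ gives
$$f_\pm(z)=\sum_{u\in U}w(u)\,\eta^{\pm\sigma(u)}\,\zeta^{u\cdot z}.$$
For $\mathbf u=(u_1,\dots,u_h)\in U^h$, write $S(\mathbf u)=\sum_j\sigma(u_j)$. Then
$$F(\mathbf z)=\sum_{\mathbf u\in U^h}\widehat F(\mathbf u)\,\zeta^{\mathbf u\cdot\mathbf z},\qquad \widehat F(\mathbf u)=\big(\eta^{S(\mathbf u)}+\eta^{-S(\mathbf u)}\big)\prod_{j=1}^hw(u_j).$$
The factor in parentheses equals $2\cos(\pi S(\mathbf u)/(2m))$. It vanishes when $S(\mathbf u)\equiv m\pmod{2m}$.

Let $\mathbf u$ range over the remaining tuples, and set
$$A(x,\mathbf u)=\zeta^{\mathbf u\cdot x},\qquad A'(\mathbf u,y)=\widehat F(\mathbf u)\,\zeta^{-\mathbf u\cdot y}.$$
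These entries lie in $\mathbb Z[\xi]$, and $M=AA'$. ∎

*Example.* Take $q=3$, $d=1$ and $m=h=2$. Reading $\mathbf z$ modulo $3$, the function $F/6$ equals $2$ at $\pm(1,1)$, equals $1$ at $\pm(1,-1)$, and is zero elsewhere. Its Fourier coefficients at $\pm(1,1)$ vanish. So two edges can be tested with size $7$ instead of $9$.

**Lemma 5.** There is a positive $b$-test of size $\rho$, for some $b$, such that

- (a) $\rho^{1/b}<2.623$ if $q=3$;
- (b) $\rho^{1/b}<2.925$ if $q\in\{4,5\}$;
- (c) $\rho^{1/b}<3-q^{-3}$ for any $q\ge3$.

*Proof.* (a) Take $d=2$ and $m=h=4$. Condition (1) reads $2/3+1/4<1$. Here $|U^+|=|U^-|=3$ and $|U|=7$. The omitted tuples are those with $S=\pm4$, and there are $2\cdot3^4$ of them. Thus $b=8$ and
$$\rho=7^4-2\cdot3^4=2239<2.623^8.$$

(b) Take $d=1$ and $m=h=3$. For $d=1$, condition (1) says that $m>q/2$, which holds here. Exactly two tuples are omitted. Thus $b=3$ and $\rho=25<2.925^3$.

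(c) Take $d=1$, $m=\lfloor q/2\rfloor+1$ and $b=h=2m^2$. Then (1) holds. The size is $\rho=3^b(1-\theta)$, where $\theta$ is the probability that a sum of $b$ independent uniform elements of $\{-1,0,1\}$ is congruent to $m$ modulo $2m$. Fourier inversion modulo $2m$ gives
$$\theta=\frac1{2m}\sum_{j=-m+1}^{m}(-1)^j\lambda_j^{\,b},\qquad \lambda_j=\frac{1+2\cos(\pi j/m)}3=1-\frac43\sin^2\frac{\pi j}{2m}.$$

For $|j|\le m$ we have $|\sin(\pi j/(2m))|\ge|j|/m$, and hence $\lambda_j\le\exp(-j^2/m^2)$. We also have
$$\lambda_j\ge-1/3\ge-\exp(-1)\ge-\exp(-j^2/m^2).$$
Therefore $|\lambda_j|^b\le\exp(-2j^2)\le7^{-|j|}$. Since $\lambda_0=1$,
$$\theta\ge\frac1{2m}\Big(1-2\sum_{j\ge1}7^{-j}\Big)=\frac1{3m}.$$
By Bernoulli's inequality,
$$\rho^{1/b}=3(1-\theta)^{1/b}\le3\Big(1-\frac\theta b\Big)\le3-\frac1{2m^3}.$$
Finally, $m\le3q/4$ for all $q\ge3$, so $2m^3\le\frac{27}{32}q^3<q^3$. ∎

## 4. Bundling the edges

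A positive $b$-test saves table entries only at gaps that all $b$ of its edges cross. We therefore need to group edges that begin and end at similar places.

A *bundle* is a nonempty set of at most $b$ edges. It is *full* at a gap $t$ if exactly $b$ of its edges cross $t$. It is *partial* at $t$ if between $1$ and $b-1$ of its edges cross $t$. Put $\Lambda=\lfloor\log_2n\rfloor+1$.

**Lemma 6.** For any $b\ge1$, one can partition $E$ into bundles in polynomial time so that

1. for every bundle, some gap is crossed by all of its edges;
2. at every gap, at most $8\sqrt{k\Lambda}$ bundles are partial.

*Proof.* **Step 1: pivots.** The gaps crossed by an edge $e$ form an interval
$$I(e)=\{\ell(e),\dots,r(e)-1\}\subseteq\{1,\dots,n-1\}.$$
The *pivot* of $e$ is the element of $I(e)$ divisible by the highest power of two. It is unique, because a multiple of $2^{\nu+1}$ lies between any two distinct odd multiples of $2^\nu$. Let $E_p$ be the set of edges with pivot $p$.

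Suppose that $p$ is an odd multiple of $2^\nu$ and that $e\in E_p$. The numbers $p\pm2^\nu$ are multiples of $2^{\nu+1}$, so they are not in $I(e)$. Hence $I(e)$ lies in the open interval $(p-2^\nu,p+2^\nu)$. For fixed $\nu$ these open intervals are pairwise disjoint, and there are at most $\Lambda$ values of $\nu$. So the edges crossing any given gap belong to at most $\Lambda$ of the sets $E_p$.

We partition each $E_p$ separately, which guarantees property 1.

**Step 2: bundles within $E_p$.** Number the edges of $E_p$ from $1$ to $|E_p|$ in two ways, breaking ties arbitrarily. Let $\alpha(e)$ be the position of $e$ in nondecreasing order of left endpoints. Let $\beta(e)$ be its position in nonincreasing order of right endpoints. For $j\ge1$, define
$$X_j=\{e\in E_p:\ \alpha(e)\le\beta(e),\ \ (j-1)^2<\alpha(e)\le j^2\},$$
$$Y_j=\{e\in E_p:\ \beta(e)<\alpha(e),\ \ (j-1)^2<\beta(e)\le j^2\}.$$
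These sets partition $E_p$. Sort each $X_j$ by increasing $\beta$, and each $Y_j$ by increasing $\alpha$. Cut each sorted list into consecutive bundles of $b$ edges, allowing the last bundle to be shorter.

**Step 3: partial bundles within $E_p$.** Fix a gap $t$ crossed by exactly $s\ge1$ edges of $E_p$, and let $J=\lceil\sqrt s\,\rceil$.

Suppose first that $t\le p$. An edge $e\in E_p$ then crosses $t$ if and only if $\ell(e)\le t$. So the crossing edges are exactly those with $\alpha(e)\le s$. We count the partial bundles in each list.

- If $j>J$, every edge of $X_j\cup Y_j$ has $\alpha(e)>J^2\ge s$. None of them crosses $t$, so there is no partial bundle.
- If $j\le J$, the crossing edges of $Y_j$ form an initial segment of its sorted list. So $Y_j$ contains at most one partial bundle.
- If $j<J$, every edge of $X_j$ has $\alpha(e)\le(J-1)^2<s$ and crosses $t$. So only the last bundle of $X_j$ can be partial.
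- The set $X_J$ has at most $2J-1$ edges, and hence at most $2J-1$ bundles.

The total is at most $J+(J-1)+(2J-1)\le4J\le8\sqrt s$.

If $t>p$, an edge $e\in E_p$ crosses $t$ if and only if $r(e)>t$. So the crossing edges are exactly those with $\beta(e)\le s$. The same count applies with the roles of $(\alpha,X_j)$ and $(\beta,Y_j)$ exchanged.

**Step 4: summing over pivots.** Let $s_p$ be the number of edges of $E_p$ that cross $t$. Then $\sum_ps_p\le k$, and by Step 1 at most $\Lambda$ of the $s_p$ are nonzero. By the Cauchy–Schwarz inequality, the number of partial bundles at $t$ is at most
$$\sum_p8\sqrt{s_p}\le8\sqrt{k\Lambda}.\qquad∎$$

## 5. The algorithm for fixed $q$

**Proposition 7.** Fix $q$ and a positive $b$-test $M=AA'$ of size $\rho$. Then List $q$-Coloring can be solved deterministically in time
$$O\big(\rho^{k/b}\cdot q^{8b\sqrt{k\Lambda}}\cdot n^{C}\big),$$
where $C$ is an absolute constant.

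*Proof.* Compute the partition of Lemma 6.

**The weight of a bundle.** Let $B=\{e_1,\dots,e_s\}$ be a bundle. We choose a positive $s$-test $M_B=A_BA'_B$ as follows.

- If $s=b$, take $A_B=A$ and $A'_B=A'$.
- If $s<b$, let $A_B$ be the positive $s$-test with entries in $\{0,1\}$, and let $A'_B$ be the $q^s\times q^s$ identity matrix.

For an assignment $c\in Q^n$, put
$$x_B(c)=(c_{\ell(e_j)})_{j=1}^s,\qquad y_B(c)=(c_{r(e_j)})_{j=1}^s,\qquad W_B(c)=M_B\big(x_B(c),y_B(c)\big).$$
Then $W_B(c)$ is positive if no edge of $B$ is monochromatic, and zero otherwise. This also holds when edges of $B$ share endpoints. Since the bundles partition $E$, the sum
$$Z=\sum_{c\in L(1)\times\dots\times L(n)}\ \prod_BW_B(c)$$
is nonzero exactly when a proper list coloring exists.

**Writing the weight as a matrix product.** Let $\ell_0$ and $\ell_1$ be the smallest and largest left endpoints in $B$. Let $r_0$ and $r_1$ be the smallest and largest right endpoints. Property 1 of Lemma 6 gives
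$$\ell_0\le\ell_1<r_0\le r_1.$$

For a vertex $v$ and a color $a$, let $P_v(a)$ be the diagonal $0/1$ matrix indexed by $Q^s$ whose entry at $z$ is $1$ exactly when $z_j=a$ for every $j$ with $v\in e_j$. Let $\mathbf 1$ be the all-ones column vector indexed by $Q^s$.

The only endpoint of $e_j$ in $[\ell_0,\ell_1]$ is $\ell(e_j)$. Hence $\mathbf 1^{\mathsf T}\prod_{v=\ell_0}^{\ell_1}P_v(c_v)$ is the unit row vector at $x_B(c)$. Likewise, $\big(\prod_{v=r_0}^{r_1}P_v(c_v)\big)\mathbf 1$ is the unit column vector at $y_B(c)$. Therefore
$$W_B(c)=\mathbf 1^{\mathsf T}\Big(\prod_{v=\ell_0}^{\ell_1}P_v(c_v)\Big)A_B\,A'_B\Big(\prod_{v=r_0}^{r_1}P_v(c_v)\Big)\mathbf 1.\tag{2}$$

For $v\in[\ell_0,\ell_1]\cup[r_0,r_1]$, obtain $K_{B,v}(a)$ from $P_v(a)$ by performing each of the following multiplications that applies:

- on the left by $\mathbf 1^{\mathsf T}$, if $v=\ell_0$;
- on the right by $A_B$, if $v=\ell_1$;
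- on the left by $A'_B$, if $v=r_0$;
- on the right by $\mathbf 1$, if $v=r_1$.

For all other $v$, let $K_{B,v}(a)$ be the identity matrix of the appropriate dimension. By (2), we have $W_B(c)=K_{B,1}(c_1)\cdots K_{B,n}(c_n)$, as Lemma 3 requires.

**Dimensions.** Fix a gap $t$. The intervals $I(e)$ for $e\in B$ share a point, so their union is $\{\ell_0,\dots,r_1-1\}$. There are three cases.

- If no edge of $B$ crosses $t$, then $t<\ell_0$ or $t\ge r_1$. So $D_B(t)=1$.
- If $B$ is full at $t$, then $s=b$ and $\ell_1\le t<r_0$. So $D_B(t)=\rho$.
- If $B$ is partial at $t$, then $\ell_0\le t<r_1$, and either $s<b$ or $t\notin[\ell_1,r_0)$. So $D_B(t)=q^s\le q^b$.

At most $k/b$ bundles are full at $t$, and at most $8\sqrt{k\Lambda}$ are partial. Hence
$$D\le\rho^{k/b}\,q^{8b\sqrt{k\Lambda}}.$$
Since $q$ and the test are fixed, each matrix has constant bit size, and so $N=O(n^3)$. Lemma 3 now computes $Z$ within the stated time. ∎

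**Proof of Theorem 2.** Let $\gamma$ be the claimed base, that is, $2.623$, $2.925$ or $3-q^{-3}$. Lemma 5 gives a positive $b$-test of size $\rho$ with $\rho^{1/b}<\gamma$. Choose a constant $\delta>0$ with $\rho^{1/b}q^{8b\delta}\le\gamma$. By the AM–GM inequality,
$$\sqrt{k\Lambda}\le\delta k+\frac{\Lambda}{4\delta}.$$
Consequently
$$\rho^{k/b}\,q^{8b\sqrt{k\Lambda}}\le\gamma^k\,q^{2b\Lambda/\delta}=\gamma^k\,n^{O(1)},$$
because $q$, $b$ and $\delta$ are constants and $\Lambda=O(\log n)$. Proposition 7 completes the proof. ∎

**Remark 8.** The degree of the polynomial factor in this proof is large and depends on $q$. It can be made an absolute constant while keeping the base below $3$. Choose $\delta>0$ such that $\gamma'=\rho^{1/b}q^{8b\sqrt\delta}<3$.

- If $\Lambda\le\delta k$, then Proposition 7 takes time $O((\gamma')^kn^C)$.
- If $\Lambda>\delta k$, use Theorem 1. In this case $3^k\le(3\cdot2^{-\delta})^k\,2^\Lambda\le2n\,(3\cdot2^{-\delta})^k$.

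## 6. A limit of the construction

The saving $q^{-3}$ tends to zero as $q$ grows. Some polynomial decay is unavoidable for tests of the form used in Lemma 5(c).

**Proposition 9.** Let $M(x,y)=F(x-y)$ be a positive $b$-test, where $F$ is a linear combination of the characters $z\mapsto\zeta^{u\cdot z}$ with $u\in\{-1,0,1\}^b$. Then
$$\operatorname{rank}M\ge\big(1+2\cos(\pi/q)\big)^b\ge(3-\pi^2/q^2)^b.$$

*Proof.* For $\tau=\pm1$, let $\phi_\tau(z)=2\operatorname{Re}\big(\exp(\pi\mathrm i\tau/q)(1-\zeta^z)\big)$. The formula for $1-\zeta^s$ in the proof of Lemma 4 shows that $\phi_\tau(\tau)>0$ and $\phi_\tau(-\tau)=0$. So $\phi_1$ and $\phi_{-1}$ form a basis of the functions in the span of $1,\zeta^z,\zeta^{-z}$ that vanish at $0$.

Since $F$ vanishes whenever a coordinate is zero, we can write
$$F(z)=\sum_{\tau\in\{\pm1\}^b}\mu_\tau\prod_{j=1}^b\phi_{\tau_j}(z_j).$$
Evaluating at $z=\tau$ shows that $\mu_\tau>0$. Rescale $F$ so that $\sum_\tau\mu_\tau=1$.

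For $u\in\{-1,0,1\}^b$, the Fourier coefficient of $F$ at $u$ is a nonzero multiple of
$$\chi(u)=\sum_\tau\mu_\tau\exp(\pi\mathrm i\,u\cdot\tau/q).$$
We have $|\chi(u)|\le1$ for every $u$, and $\sum_u\chi(u)=(1+2\cos(\pi/q))^b$. So at least $(1+2\cos(\pi/q))^b$ Fourier coefficients are nonzero. The rank of $M$ equals the number of nonzero Fourier coefficients of $F$. ∎

Computing the chromatic number deterministically in time $O^*((3-\varepsilon)^k)$, for an absolute constant $\varepsilon>0$, would therefore need tests of another form or a different method. I leave this open, along with deterministic time $O^*(2^k)$ for three colors.
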